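\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\inv}{\mathsf{inv}}
\newcommand{\coinv}{\mathsf{coinv}}
\newcommand{\LLT}{\mathrm{LLT}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Zp}{\mathbb{Z}_{>0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{manualtheoreminner}{Theorem}
\newenvironment{manualtheorem}[1]{%
	\renewcommand\themanualtheoreminner{#1}%
	\manualtheoreminner
}{\endmanualtheoreminner}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Chromatic functions, LLT functions and available colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

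\begin{document}

\begin{abstract}
An identity of Carlsson and Mellit relates the chromatic quasisymmetric function of a unit interval order to a unicellular LLT symmetric function. D'Adderio, Riccardi and Siconolfi extended it to all interval orders, using an expansion in the fundamental basis and a Foata-like bijection of Kasraoui.

We give a short, self-contained proof of their theorem: color the vertices one at a time, record the rank of each color among those still available, and sum geometric series. The same argument shows that the identity holds for a labelled graph if and only if the smaller neighbors of every vertex form a clique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shareshian and Wachs \cite{SW} refined Stanley's chromatic symmetric function \cite{Sta95} to a quasisymmetric function $\chi_G[X;q]$, which enumerates the proper colorings of a labelled graph $G$ by their coinversions. Enumerating all colorings by their inversions gives a second quasisymmetric function, $\LLT_G[X;q]$. For \emph{Dyck graphs}, which come from unit interval orders, both functions are symmetric, and each determines the other by \cite[Section~3]{CM}.

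\begin{theorem}[Carlsson, Mellit]
Every Dyck graph $G$ with $n$ vertices satisfies
\begin{equation}\label{eq:CM}
(1-q)^n(\omega\chi_G)\left[X\frac{1}{1-q}\right]=\LLT_G[X;q].
\end{equation}
\end{theorem}

The proof in \cite{CM} adapts the signed alphabets of Haglund, Haiman and Loehr \cite{HHL}. Later Novelli and Thibon \cite[Sections~4 and~5]{NT21} used a Hopf algebra of Guay-Paquet \cite{GP} to reduce \eqref{eq:CM} to the evaluation $\chi_G[\frac{1}{q-1}]=(q-1)^{-n}$. They obtained this evaluation from a formula of \cite{SW}, the symmetry of $\chi_G$, and an insertion argument showing that a certain permutation statistic is Mahonian.

D'Adderio, Riccardi and Siconolfi \cite[Theorem~10.1]{DRS} extended \eqref{eq:CM} to \emph{interval graphs}, for which the two functions need not be symmetric. They expand $\chi_G$ in the fundamental basis, apply a Cauchy formula, and factor the resulting sum over permutations into smaller ones. These are evaluated by a theorem of Kasraoui \cite{Kas}, which is proved with a modified Foata bijection.

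\smallskip

The purpose of this article is to prove their theorem directly from the definitions, all of which are recalled below. Call a graph \emph{perfectly labelled} if the smaller neighbors of each vertex form a clique. Every interval graph has this property, so the following statement contains \cite[Theorem~10.1]{DRS}.

\begin{manualtheorem}{\ref{thm:main}}
Every perfectly labelled graph $G$ with $n$ vertices, and in particular every interval graph, satisfies
\[
(1-q)^n\rho\left((\psi\chi_G)\left[X\frac{1}{1-q}\right]\right)=\LLT_G[X;q].
\]
\end{manualtheorem}

The proof has two steps. First, up to a sign, the involution $\psi$ just replaces the alphabet $1,q,q^2,\dots$ by $q^{-1},q^{-2},\dots$ (Lemma~\ref{lem:reciprocity}). Second, in the new alphabet the $r$-th available color of a vertex always contributes $q^{-r}$: each color that had to be skipped costs a factor $q^{-1}$, but also creates one coinversion (Theorem~\ref{thm:formula}). No permutation statistic, standardization or fundamental expansion of $\chi_G$ is needed. The argument also shows that the identity fails for all other labelled graphs (Proposition~\ref{prop:converse}).

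Some of the ingredients are known. Lemma~\ref{lem:reciprocity} amounts to Stanley's reciprocity theorem \cite{Sta72} for labelled chains. The use of the alphabet $X\frac{1}{q-1}$, and the splitting \eqref{eq:split} of the coinversions, appear in the work of Novelli and Thibon \cite[Section~5]{NT21}, \cite[Section~2]{NT25}, which is the closest to ours. Coloring along a perfect elimination order is the classical way to compute the chromatic polynomial of a chordal graph. For Dyck graphs, $q$-analogues of that product formula appear in \cite[Section~2]{HOY} and \cite[Section~3]{NT25}, where they are deduced from \eqref{eq:CM} and from the evaluation above, respectively. Our contribution is the observation that this way of coloring proves the whole identity.

\medskip

Sections~2, 3 and~4 give the definitions concerning graphs, quasisymmetric functions and colorings, and Section~3 also contains the reciprocity lemma. Section~5 carries out the count of colorings, and Section~6 deduces the main identity and its converse. Section~7 returns to Kasraoui's theorem.

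\section{Interval graphs}

All graphs $G=([n],E)$ are simple, with vertex set $[n]:=\{1,\dots,n\}$, and edges are written as pairs $(i,j)$ with $i<j$. The set of \emph{smaller neighbors} of a vertex $j$ is
\[
N(j):=\{i<j\mid (i,j)\in E\}.
\]
We call $G$ \emph{perfectly labelled} if every $N(j)$ is a clique. Following \cite{DRS}, we call $G$ an \emph{interval graph} if $(i,j)\in E$ and $i<k<j$ imply $(i,k)\in E$. It is a \emph{Dyck graph} if they also imply $(k,j)\in E$.

\begin{remark}\label{rmk:clique}
Interval graphs are perfectly labelled: if $i<k$ both lie in $N(j)$, then $(i,j)\in E$ and $i<k<j$, so $(i,k)\in E$. The converse fails for $([4],\{(1,2),(2,3),(1,4)\})$. In fact a graph admits a perfect labelling exactly when it is chordal \cite{FG}.
\end{remark}

\section{Quasisymmetric functions}

Let $\QSym$ be the algebra of quasisymmetric functions in $x_1,x_2,\dots$ over $\mathbb{Q}(q)$. An \emph{alphabet} $A$ is a totally ordered set of commuting monomials, called letters. For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ and a set $S\subseteq[n-1]$, put
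\[
M_\alpha[A]:=\sum_{u_1<\dots<u_\ell}u_1^{\alpha_1}\cdots u_\ell^{\alpha_\ell},
\qquad
L_{n,S}[A]:=\sum_{\substack{u_1\leq\dots\leq u_n\\ k\in S\,\Rightarrow\, u_k<u_{k+1}}}u_1\cdots u_n,
\]
where the $u_k$ run over $A$. For $X=\{x_1<x_2<\cdots\}$ these are the \emph{monomial} and the \emph{fundamental} basis of $\QSym$. In every alphabet, $L_{n,S}$ is the sum of the $M_\alpha$ over the compositions $\alpha$ of $n$ whose partial sums include $S$. Hence both formulas extend to the same linear map $f\mapsto f[A]$ on $\QSym$.

The linear involutions $\psi$ and $\rho$ are given by
\[
\psi L_{n,S}:=L_{n,[n-1]\setminus S},\qquad \rho L_{n,S}:=L_{n,\{n-k\,\mid\, k\in S\}}.
\]
Equivalently, $\rho M_{(\alpha_1,\dots,\alpha_\ell)}=M_{(\alpha_\ell,\dots,\alpha_1)}$. On symmetric functions $\psi$ is the usual involution $\omega$, and $\rho$ is the identity.

Given $Y=\{y_1<y_2<\cdots\}$, we order the alphabet $XY=\{x_iy_a\}$ lexicographically, as in \cite{DRS}: $x_iy_a<x_jy_b$ if either $i<j$, or $i=j$ and $a<b$. We use two choices of $Y$, each ordered as it is listed:
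\[
\frac{1}{1-q}:=\{1,q,q^2,\dots\},\qquad \frac{1}{q-1}:=\{q^{-1},q^{-2},q^{-3},\dots\}.
\]
The coefficient of a monomial in the $x_i$ in $f[XY]$ is then a Laurent series in $q$ or in $q^{-1}$, respectively. The next proof shows that these series are expansions of rational functions, and we identify them with those functions. For an integer vector $a$ we write $|a|$ for the sum of its entries.

\begin{lemma}\label{lem:reciprocity}
If $f\in\QSym$ is homogeneous of degree $n$, then
\[
(\psi f)\left[X\frac{1}{1-q}\right]=(-1)^n f\left[X\frac{1}{q-1}\right].
\]
\end{lemma}

\begin{proof}
By linearity we may take $f=L_{n,S}$. Fix $i_1\leq\dots\leq i_n$ and compare the coefficients of $x_{i_1}\cdots x_{i_n}$. In the lexicographic order, the powers of $q$ in the $k$-th and $(k+1)$-th letters constrain each other only if $i_k=i_{k+1}$. So both coefficients factor over the maximal runs of equal indices. It therefore suffices to show, for a run of length $m$ and any $T\subseteq[m-1]$, that
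\begin{equation}\label{eq:run}
\sum_{\substack{0\leq a_1\leq\dots\leq a_m\\ k\notin T\,\Rightarrow\, a_k<a_{k+1}}}q^{|a|}
=(-1)^m\sum_{\substack{1\leq a_1\leq\dots\leq a_m\\ k\in T\,\Rightarrow\, a_k<a_{k+1}}}q^{-|a|}.
\end{equation}
Put $d_0:=a_1$ and $d_k:=a_{k+1}-a_k$, so that $|a|=\sum_{k=0}^{m-1}(m-k)d_k$. Let $\epsilon_k:=0$ if $k\in T\cup\{0\}$, and $\epsilon_k:=1$ otherwise. The conditions read $d_k\geq\epsilon_k$ on the left and $d_k\geq1-\epsilon_k$ on the right. Each sum is thus a product of $m$ geometric series, and with $z=q^{m-k}$ the $k$-th factors are
\[
\sum_{d\geq\epsilon_k}z^{d}=\frac{z^{\epsilon_k}}{1-z}
\qquad\text{and}\qquad
\sum_{d\geq1-\epsilon_k}z^{-d}=-\frac{z^{\epsilon_k}}{1-z}.\qedhere
\]
\end{proof}

\section{Colorings and (co)inversions}

A \emph{coloring} of $G=([n],E)$ is a map $\kappa$ from $[n]$ to a totally ordered set. It is \emph{proper} if $\kappa_i\neq\kappa_j$ for all $(i,j)\in E$. Its numbers of \emph{inversions} and \emph{coinversions} are
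\[
\inv_G(\kappa):=\#\{(i,j)\in E\mid \kappa_i>\kappa_j\},\qquad
\coinv_G(\kappa):=\#\{(i,j)\in E\mid \kappa_i<\kappa_j\}.
\]
With $x_w:=x_{w_1}\cdots x_{w_n}$, the \emph{chromatic} and the \emph{LLT quasisymmetric function} of $G$ are
\[
\chi_G[X;q]:=\sum_{w\in\Zp^n\text{ proper}}q^{\coinv_G(w)}x_w,\qquad
\LLT_G[X;q]:=\sum_{w\in\Zp^n}q^{\inv_G(w)}x_w.
\]
Properness, $\inv_G$ and $\coinv_G$ depend only on the relative order of the colors. The colorings with values in an alphabet $A$ and with a given relative order have generating function $M_\alpha[A]$, where $\alpha$ lists the sizes of the color classes. So both series are quasisymmetric, and
\begin{equation}\label{eq:chiA}
\chi_G[A]=\sum_{\kappa:[n]\to A\text{ proper}}q^{\coinv_G(\kappa)}\kappa_1\cdots\kappa_n.
\end{equation}

Replacing each color $c$ by $\ell+1-c$ in a coloring onto $[\ell]$ reverses $\alpha$ and exchanges inversions with coinversions. Therefore
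\begin{equation}\label{eq:rho}
\rho\Bigl(\,\sum_{w\in\Zp^n}q^{\coinv_G(w)}x_w\Bigr)=\LLT_G[X;q].
\end{equation}

\section{A fundamental formula}

The following count is the only step in the proof of the main identity that uses the hypothesis on $G$.

\begin{theorem}\label{thm:formula}
If $G=([n],E)$ is perfectly labelled, then
\[
(q-1)^n\chi_G\left[X\frac{1}{q-1}\right]=\sum_{w\in\Zp^n}q^{\coinv_G(w)}x_w.
\]
\end{theorem}

\begin{proof}
Write $(w,a)$, with $w,a\in\Zp^n$, for the coloring that gives the letter $x_{w_j}q^{-a_j}$ to the vertex $j$. By \eqref{eq:chiA},
\begin{equation}\label{eq:pairs}
\chi_G\left[X\frac{1}{q-1}\right]=\sum_{(w,a)\text{ proper}}q^{\coinv_G(w,a)-|a|}\,x_w.
\end{equation}
Fix any $w\in\Zp^n$. The coloring $(w,a)$ is proper if and only if each $a_j$ avoids the finite set
\[
B_j:=\{a_i\mid i\in N(j),\ w_i=w_j\}.
\]
In that case $a_j$ is the $r_j$-th smallest element of $\Zp\setminus B_j$, where
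\[
r_j:=a_j-\#\{b\in B_j\mid b<a_j\}.
\]
Since $B_j$ depends only on $a_1,\dots,a_{j-1}$, every $r\in\Zp^n$ determines $a_1,a_2,\dots,a_n$ in turn. So $a\mapsto r$ is a bijection from $\{a\mid (w,a)\text{ is proper}\}$ onto $\Zp^n$.

By the definition of the lexicographic order,
\begin{equation}\label{eq:split}
\coinv_G(w,a)=\coinv_G(w)+\sum_{j=1}^n\#\{i\in N(j)\mid w_i=w_j,\ a_i<a_j\}.
\end{equation}
As $N(j)$ is a clique and $(w,a)$ is proper, the numbers $a_i$ with $i\in N(j)$ and $w_i=w_j$ are distinct. Hence the $j$-th term of the sum is $\#\{b\in B_j\mid b<a_j\}=a_j-r_j$, and
\[
\coinv_G(w,a)-|a|=\coinv_G(w)-|r|.
\]
The contribution of $w$ to \eqref{eq:pairs} is therefore
\[
q^{\coinv_G(w)}x_w\sum_{r\in\Zp^n}q^{-|r|}=\frac{q^{\coinv_G(w)}x_w}{(q-1)^n}.\qedhere
\]
\end{proof}

\begin{example}
Take the interval graph $G=([5],\{(1,2),(1,3),(1,4),(2,3),(4,5)\})$, with $w=(1,1,1,2,2)$ and $a=(2,4,3,1,3)$. The sets $B_1,\dots,B_5$ are $\varnothing$, $\{2\}$, $\{2,4\}$, $\varnothing$, $\{1\}$, so $r=(2,3,2,1,2)$. Every edge except $(2,3)$ is a coinversion of $(w,a)$, while $(1,4)$ is the only coinversion of $w$. Thus
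\[
\coinv_G(w,a)-|a|=4-13=1-10=\coinv_G(w)-|r|.
\]
\end{example}

\section{The main identity}

We now combine Lemma~\ref{lem:reciprocity} with Theorem~\ref{thm:formula}. As in \cite{DRS}, the involution $\psi$ acts before the substitution, and $\rho$ acts after it.

\begin{theorem}\label{thm:main}
Every perfectly labelled graph $G=([n],E)$, and in particular every interval graph, satisfies
\begin{equation}\label{eq:main}
(1-q)^n\rho\left((\psi\chi_G)\left[X\frac{1}{1-q}\right]\right)=\LLT_G[X;q].
\end{equation}
\end{theorem}

\begin{proof}
Interval graphs are perfectly labelled by Remark~\ref{rmk:clique}. Lemma~\ref{lem:reciprocity} and Theorem~\ref{thm:formula} give
\[
(1-q)^n(\psi\chi_G)\left[X\frac{1}{1-q}\right]=(q-1)^n\chi_G\left[X\frac{1}{q-1}\right]=\sum_{w\in\Zp^n}q^{\coinv_G(w)}x_w.
\]
Apply $\rho$ and use \eqref{eq:rho}.
\end{proof}

The hypothesis cannot be weakened any further.

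\begin{proposition}\label{prop:converse}
If $G=([n],E)$ is not perfectly labelled, then the two sides of \eqref{eq:main} have different coefficients of $x_1^n$.
\end{proposition}

\begin{proof}
The coefficient on the right is $1$, and $\rho$ does not change the coefficient of $x_1^n$. Lemma~\ref{lem:reciprocity} and \eqref{eq:pairs} apply to every graph, so equality of the two coefficients would mean that
\begin{equation}\label{eq:converse}
\sum_{a\in\Zp^n\text{ proper}}q^{\coinv_G(a)-|a|}=\sum_{r\in\Zp^n}q^{-|r|}.
\end{equation}
The bijection $a\mapsto r$ in the proof of Theorem~\ref{thm:formula} also exists for every graph, and we use it with $w=(1,\dots,1)$. Here $a_j-r_j$ is the number of distinct colors smaller than $a_j$ that occur on $N(j)$, so
\[
a_j-r_j\leq\#\{i\in N(j)\mid a_i<a_j\}.
\]
Summing over $j$ gives $\coinv_G(a)-|a|\geq-|r|$. By hypothesis some $N(j)$ contains two nonadjacent vertices. Give both of them the color $1$, and give distinct larger colors to the other vertices. For this proper coloring the inequality is strict. Both series in \eqref{eq:converse} converge at $q=2$, and the left one has the larger value, so \eqref{eq:converse} is false.
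\end{proof}

\section{Concluding comments}

The case of Kasraoui's theorem on which \cite{DRS} relies can now be read off from \eqref{eq:main}. Let $G=([n],E)$ be an interval graph. For $\sigma\in\mathfrak{S}_n$, let $D(\sigma)$ be the set of $k\in[n-1]$ such that $\sigma(k)>\sigma(k+1)$ and these two vertices are nonadjacent. By \cite[Theorem~3.1]{SW},
\[
\psi\chi_G=\sum_{\sigma\in\mathfrak{S}_n}q^{\inv_G(\sigma^{-1})}L_{n,\{n-k\,\mid\, k\in D(\sigma)\}}.
\]
The proof of Lemma~\ref{lem:reciprocity} shows that $L_{n,S}[\frac{1}{1-q}]=q^{\sum_{k\in S}(n-k)}\prod_{i=1}^n(1-q^i)^{-1}$. Comparing the coefficients of $x_1^n$ in \eqref{eq:main} therefore gives
\[
\sum_{\sigma\in\mathfrak{S}_n}q^{\inv_G(\sigma^{-1})+\sum_{k\in D(\sigma)}k}=\prod_{i=1}^n\frac{1-q^i}{1-q},
\]
which is \cite[Theorem~8.2]{DRS}.

Finally, it is reported in \cite[Section~12]{DRS} that, experimentally, the statements of that article tend to fail outside the class of interval graphs. For the main identity, Theorem~\ref{thm:main} and Proposition~\ref{prop:converse} determine the exact range of validity, and it includes a labelling of every chordal graph.

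\end{document}
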